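# A short proof of the phase transition for lines in the hyperbolic Boolean model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Jonasson, Schramm and Tykesson determined when the occupied and vacant sets of the Poisson Boolean model in $\mathbb H^2$ contain geodesic lines or rays, and showed that there are none at criticality. We give a short proof of their theorem. It uses no planar topology, so it works in every dimension, which settles the last problem in their paper. We also give a one-page proof, with the explicit constant $11/12$, of their theorem that every sufficiently dense invariant random closed subset of $\mathbb H^2$ contains lines with positive probability.

## 1. Results

Fix $d\ge2$ and $R>0$, and put $h=d-1$. Segments, rays and lines are geodesic. We write $B(x,r)$ for a closed ball and $A^\varepsilon$ for the closed $\varepsilon$-neighbourhood of a set $A$.

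Let $X$ be a Poisson process of intensity $\lambda>0$ in $\mathbb H^d$. The occupied and vacant sets are
$$\mathcal B=\bigcup_{x\in X}B(x,R),\qquad \mathcal W=\overline{\mathbb H^d\setminus\mathcal B}.$$
Let $Z$ be either of them, and let $f(r)$ be the probability that a fixed segment of length $r$ lies in $Z$.

**Theorem 1.**

**(a)** If $f(r)>e^{-hr}$ for some $r>0$, then $Z$ almost surely contains a line. Also, with positive probability, $Z$ contains a ray starting at a given point.

**(b)** If $f(r)\le e^{-hr}$ for all $r>0$, then almost surely $Z$ contains no ray, and hence no line.

**(c)** There is $\lambda_*\in(0,\infty)$ such that case (b) occurs exactly for $\lambda\le\lambda_*$ if $Z=\mathcal B$, and exactly for $\lambda\ge\lambda_*$ if $Z=\mathcal W$. (The two critical values may differ.) At $\lambda=\lambda_*$,
$$e^{-2hR}\,e^{-hr}\le f(r)\le e^{-hr}\qquad\text{for all }r>0 .$$

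So the critical intensities for lines and for rays through a given point both equal $\lambda_*$, and there are no rays at $\lambda_*$. For $d=2$ this is the whole of the main theorem of Benjamini, Jonasson, Schramm and Tykesson [1, Theorem 1.2], with an explicit constant. Their other theorem [1, Theorem 1.1] is the following, with an unspecified constant in place of $11/12$.

**Theorem 2.** Let $Z$ be any random closed subset of $\mathbb H^2$ whose law is invariant under all isometries. If a fixed disc of radius $1$ lies in $Z$ with probability greater than $11/12$, then $Z$ contains a line with positive probability.

### Previous work

Rays from a fixed point in the vacant set were studied by Kahane [6] in the plane and by Lyons [8] in all dimensions. Tykesson and Calka [9] found the decay rate of vacant visibility in the plane, including at criticality. They point out that their upper-bound argument does not go through for the occupied set. More recent work treats the mean visible volume [4] and critical Poisson hyperplanes [3].

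For the occupied set, the only proof I know is that of [1], for $d=2$. The last problem in [1, §7] asks for a proof that the critical occupied set in $\mathbb H^d$ contains no lines, and I know of no earlier solution. Likewise, the only proof of Theorem 2 that I know is in [1]. It rests on a percolation theorem of [2], which extends one of Häggström [5].

### What is new

The proof in [1] centres on a tube lemma, which compares the event that a component of $Z$ crosses a thin tube with the event that the whole tube lies in $Z$. That lemma is used both to exclude rays and to construct lines. We make four simplifications.

1. **The planar argument disappears.** In [1], a disc is cut into strips, components of the complement are counted, and boundary length is estimated. This requires a system of axioms, which must then be verified. We replace all of it by one observation: at an interior maximum of the distance to $X$ along a segment, there are two nearest points of $X$ (Lemma 3).
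2. **Lines are constructed directly.** In [1], rays are constructed, thickened with the tube lemma, and glued. We apply the second moment method to lines themselves, using a single identity, (3) below.
3. **No decay exponent is needed.** In [1], Fekete's lemma is applied twice, and constants are kept uniform to show that the exponent is continuous. Our criterion involves one finite length at a time, and (c) follows in a few lines.
4. **Theorem 2 needs no percolation theorem.** It follows from the reflections in three sides of a hexagon.

We keep three ideas from [1]: the use of first and second moments, the absorption of the error term in Lemma 4, and the standard blocking argument that ends Section 4. The only non-elementary probabilistic result we quote is the Harris–FKG inequality.

## 2. Standard facts

In Sections 2–5, $Z$ is $\mathcal B$ or $\mathcal W$, and constants may depend on $d$, $R$ and $\lambda$.

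**FKG.** Any two increasing events of a Poisson process satisfy $\mathbf P(E\cap F)\ge\mathbf P(E)\mathbf P(F)$ [7, Theorem 20.4]. Since $Z$ is monotone in $X$, the same holds for events that are both increasing, or both decreasing, in $Z$. In particular,
$$f(r+s)\ge f(r)f(s).\tag{1}$$

**Independence.** Whether $z\in Z$ depends only on $X\cap B(z,R)$. So the restrictions of $Z$ to compact sets at mutual distances greater than $2R$ are independent. An isometry-invariant event has probability $0$ or $1$, because it can be approximated by a local event, and a local event is independent of a distant copy of itself.

**Dependence on $\lambda$.** The probability $f(r)$ is monotone in $\lambda$. It is also continuous in $\lambda$, as one sees by conditioning on the number of points of $X$ within distance $R$ of the segment.

A segment $\sigma$ lies in $\mathcal W$ if $X$ misses $\sigma^R$. It lies in the interior of $\mathcal B$ if $X$ meets each ball in a finite cover of $\sigma$ by balls of radius $R/3$. Hence $f(r)>0$. Moreover, as $\lambda$ goes from $0$ to $\infty$, the value $f(r)$ goes from $0$ to $1$ for $\mathcal B$, and from $1$ to $0$ for $\mathcal W$.

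**Coordinates.** We use the hyperboloid model $\{x\in\mathbb R^{1+d}:\langle x,x\rangle=1,\ x_0>0\}$, in which
$$\cosh\operatorname{dist}(x,y)=\langle x,y\rangle=x_0y_0-x_1y_1-\dots-x_dy_d .$$
The base point is $o=(1,0,\dots,0)$.

## 3. Existence of lines: proof of (a)

Write $f(r_0)=e^{-\beta r_0}$ with $0\le\beta<h$. By (1),
$$f(\ell)\ge f(r_0)^{\lceil \ell/r_0\rceil}\ge f(r_0)\,e^{-\beta\ell}\qquad(\ell>0).\tag{2}$$

Let $U$ be the cap $\{u\in S^{d-1}:u_1\ge\frac12\}$. For $u\in U$ and $v\in-U$ we have $1\le|u-v|\le2$. The line from $v$ to $u$, parametrised by arc length, is
$$\gamma_{uv}(t)=\frac{e^t(1,u)+e^{-t}(1,v)}{|u-v|}.$$
Take two such lines, $\gamma=\gamma_{uv}$ and $\gamma'=\gamma_{u'v'}$, with $u\ne u'$ and $v\ne v'$. Since $\langle(1,u),(1,u')\rangle=\frac12|u-u'|^2$,
$$\cosh\operatorname{dist}\bigl(\gamma(t),\gamma'(s)\bigr)=\frac{e^{t+s}|u-u'|^2+e^{t-s}|u-v'|^2+e^{s-t}|v-u'|^2+e^{-t-s}|v-v'|^2}{2\,|u-v|\,|u'-v'|}.\tag{3}$$
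If this distance is at most $2R$, then each term in the numerator is less than $K=8\cosh 2R$. Multiplying the first two terms, and then the last two, gives
$$-b<t<a,\qquad\text{where}\quad a=\log\frac K{|u-u'|},\quad b=\log\frac K{|v-v'|}.$$

Thus $\tau=\gamma\bigl([-r,r]\setminus(-b,a)\bigr)$ is at distance greater than $2R$ from $\gamma'[-r,r]$. By FKG, $\mathbf P(\tau\subset Z)\,f(a+b)\le f(2r)$. Independence and (2) now give
$$\mathbf P\bigl(\gamma[-r,r]\cup\gamma'[-r,r]\subset Z\bigr)\le\frac{f(2r)^2}{f(a+b)}\le \frac{C\,f(2r)^2}{|u-u'|^{\beta}\,|v-v'|^{\beta}}.\tag{4}$$

Let $S_r$ be the set of $(u,v)\in U\times(-U)$ with $\gamma_{uv}[-r,r]\subset Z$, and let $Y_r$ be its measure under the uniform probability on $U\times(-U)$. Then $\mathbf EY_r=f(2r)$. Since $\beta<d-1$, the bound (4) is integrable, so $\mathbf EY_r^2\le C'f(2r)^2$ with $C'$ independent of $r$. By Cauchy–Schwarz, $\mathbf P(S_r\neq\emptyset)\ge1/C'$.

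The sets $S_r$ are compact and decrease in $r$. So with probability at least $1/C'$ they have a common point, and then $Z$ contains a line. By the zero–one law, $Z$ contains a line almost surely.

For rays from $o$, apply the same argument to the segments $\gamma_{u,-u}[0,r]$, $u\in U$, which all start at $o$. The first moment is $f(r)$. Only the parameters $t\in[0,a)$ need to be removed, so the bound in (4) becomes $f(r)^2/f(a)\le Cf(r)^2|u-u'|^{-\beta}$. This is again integrable. ∎

## 4. Absence of rays: proof of (b)

We first show that a unit segment is unlikely to lie almost, but not entirely, in $Z$.

**Lemma 3.** There is $C_1\ge1$ such that, for every unit segment $I$ and every $0<\varepsilon\le1$,
$$\mathbf P(I\subset Z^\varepsilon,\ I\not\subset Z)\le C_1\varepsilon .$$

*Proof.* Let $Z=\mathcal W$. The event implies that some point of $X$ has distance to $I$ in $[R-\varepsilon,R]$. The set of such locations has volume $O(\varepsilon)$, because $\operatorname{vol}(I^s)=\operatorname{vol}B(o,s)+c_d\sinh^{d-1}s$ is smooth in $s\ge0$ and vanishes at $0$.

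Let $Z=\mathcal B$, and let $z$ maximise $D=\operatorname{dist}(\cdot,X)$ on $I$. On the event, $R<D(z)\le R+\varepsilon$. If $z$ is not an endpoint of $I$, then it has at least two nearest points in $X$. Otherwise $D$ would agree near $z$ with the distance to a single point, and that function has no local maximum along a line.

Call $\{x:R-\varepsilon\le\operatorname{dist}(w,x)\le R+2\varepsilon\}$ the *shell* of $w$. It has volume $O(\varepsilon)$. If $\operatorname{dist}(w,z)\le\varepsilon$, it contains every point of $X$ nearest to $z$. Fix an $\varepsilon$-dense set of at most $2/\varepsilon$ points of $I$. On the event, either the shell of an endpoint of $I$ contains a point of $X$, or the shell of one of these fixed points contains two. The probability of this is at most $O(\varepsilon)+(2/\varepsilon)\,O(\varepsilon^2)$. ∎

Fix an integer $k>2R+2$, and put $\eta=f(2k+1)/(2C_1)\in(0,\frac12]$. The next lemma says that allowing a total error of $\eta$ costs only a factor $2$.

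**Lemma 4.** Let $I_1,\dots,I_n$ be consecutive unit segments of a line, and let $\varepsilon_j>0$ satisfy $\sum_j\varepsilon_j\le\eta$. Then the event $A=\{I_j\subset Z^{\varepsilon_j}\text{ for all }j\}$ has probability at most $2f(n)$.

*Proof.* Let $A_j$ be the event that $I_i\subset Z^{\varepsilon_i}$ for all $i$ with $|i-j|>k$. It is independent of $Z\cap I_j^{\,1}$. By FKG, $\mathbf P(A)\ge\mathbf P(A_j)f(2k+1)$. So Lemma 3 gives
$$\mathbf P(A)-f(n)\le\sum_j\mathbf P(A,\ I_j\not\subset Z)\le\sum_j\mathbf P(A_j)\,C_1\varepsilon_j\le\tfrac12\mathbf P(A).\qquad∎$$

We also need the familiar exponential convergence of geodesics.

**Lemma 5.** Let $\gamma$ be a unit-speed geodesic. If $\gamma(0)$ and $\gamma(m)$ are within $\delta$ of a segment $\sigma$, then
$$\operatorname{dist}(\gamma(t),\sigma)\le(e^{-t}+e^{t-m})\sinh\delta\qquad(0\le t\le m).$$

*Proof.* Assume $\gamma(t)\notin\sigma$, and let $p$ be its nearest point on $\sigma$. Take the hyperplane through $p$ orthogonal to $[p,\gamma(t)]$. Let $g$ be the hyperbolic sine of the signed distance to this hyperplane, positive at $\gamma(t)$. Then $g\le0$ on $\sigma$, so $g\le\sinh\delta$ at $\gamma(0)$ and $\gamma(m)$. In the hyperboloid model $g$ is linear, and
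$$\gamma(t)=\frac{\sinh(m-t)}{\sinh m}\,\gamma(0)+\frac{\sinh t}{\sinh m}\,\gamma(m).$$
The two coefficients are at most $e^{-t}$ and $e^{t-m}$. Finally, $\operatorname{dist}(\gamma(t),\sigma)\le g(\gamma(t))$. ∎

**Proof of (b).** Fix $\delta\in(0,R)$ with $4\sinh\delta\le\eta$; in particular $\delta<1$. For integers $n\ge1$, let $E_n$ be the event that $Z$ contains a segment from $B(o,\delta)$ to the sphere $\partial B(o,n)$. These events decrease. Put $\theta=\lim\mathbf P(E_n)$. Countably many balls of radius $\delta$ cover $\mathbb H^d$, so it suffices to show that $\theta=0$.

*Counting.* Choose a maximal $\delta$-separated subset $V$ of $\partial B(o,n+k)$. It is $\delta$-dense in that sphere, and comparing volumes gives $|V|=O(e^{hn})$. Put
$$\varepsilon_j=(e^{1-j}+e^{j-n})\sinh\delta\qquad(1\le j\le n),$$
so that $\sum_j\varepsilon_j\le4\sinh\delta\le\eta$. Call $y\in V$ *good* if, for each $j\le n$, the $j$th unit segment of $[o,y]$ lies in $Z^{\varepsilon_j}$. Let $N$ be the number of good points. By Lemma 4 and the hypothesis of (b),
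$$\mathbf EN\le2|V|f(n)\le C_2,$$
with $C_2$ independent of $n$.

*Blocking.* A segment witnessing $E_{n+k}$ ends in $B(y,\delta)$ for some $y\in V$, and this $y$ is good by Lemma 5. So $E_{n+k}$ fails if $Z$ misses $B(y,\delta)$ for every good $y$.

Let $q$ be the probability that $Z$ misses a given ball $B(y,\delta)$. Then $q>0$: for $\mathcal B$ it suffices that $\operatorname{dist}(y,X)>R+\delta$, and for $\mathcal W$ that $\operatorname{dist}(y,X)<R-\delta$.

Condition on $Z\cap B(o,n+1)$. This determines $E_n$ and the set of good points. It is independent of $Z\cap V^\delta$, since $k-1-\delta>2R$. By FKG, the conditional probability that $Z$ misses the balls around all good points is therefore at least $q^N$. For every $M>0$, Markov's inequality now gives
$$\mathbf P(E_n)-\mathbf P(E_{n+k})\ \ge\ q^M\,\mathbf P(E_n,\ N\le M)\ \ge\ q^M\Bigl(\theta-\frac{C_2}M\Bigr).$$
The left side tends to $0$ as $n\to\infty$. Hence $\theta\le C_2/M$ for every $M$, and $\theta=0$. ∎

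## 5. The critical point: proof of (c)

Let $\Lambda$ be the set of $\lambda>0$ for which $f(r)\le e^{-hr}$ for all $r>0$. It is closed in $(0,\infty)$, since each $f(r)$ is continuous in $\lambda$. We claim that
$$f(r)<e^{-h(r+2R)}\ \text{ for some }r>0\quad\Longrightarrow\quad\lambda\in\Lambda.\tag{5}$$

Choose $L>r+2R$ with $f(r)\le e^{-hL}$. For $s>0$, a segment of length $ns$ contains $\lfloor ns/L\rfloor$ segments of length $r$ at mutual distances greater than $2R$. By (1) and independence,
$$f(s)^n\le f(ns)\le e^{-hL\lfloor ns/L\rfloor}.$$
Taking $n$th roots and letting $n\to\infty$ gives $f(s)\le e^{-hs}$. This proves (5).

Thus $\lambda\in\Lambda$ when $f(1)$ is close to $0$. By definition, $\lambda\notin\Lambda$ when $f(1)$ is close to $1$. By monotonicity, $\Lambda=(0,\lambda_*]$ for $\mathcal B$ and $\Lambda=[\lambda_*,\infty)$ for $\mathcal W$, with $0<\lambda_*<\infty$ in each case.

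The upper bound in (c) holds because $\lambda_*\in\Lambda$. If the lower bound failed for some $r$, then by continuity it would fail for all $\lambda$ near $\lambda_*$. By (5), $\lambda_*$ would then be an interior point of $\Lambda$, which it is not. This completes the proof of Theorem 1. ∎

## 6. Dense invariant sets: proof of Theorem 2

This section is independent of the others. Let $H$ be a closed regular right-angled hexagon in $\mathbb H^2$, with side length $\ell$. We show that
$$\mathbf P(H\subset Z\text{ and }Z\text{ contains no line})\le\tfrac34.\tag{6}$$

*Chains.* Call three alternate sides of $H$ *doors*. Any two doors are at distance $\ell$, since the side between them is their common perpendicular. Reflecting a hexagon in one of its doors gives a new hexagon with doors. A *chain* is a finite sequence of such hexagons, each the reflection of the previous one in a door, with no door used twice in succession. Its length is its number of hexagons.

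The union of a chain is convex. Indeed, each step glues two convex polygons along a common side, and both polygons have right angles at both ends of that side. A segment joining the centres of the first and last hexagons therefore stays in the chain and crosses the used doors in order.

So a chain of length $2n+1$ with middle hexagon $H$ contains a segment that extends at least $(n-1)\ell$ in both directions from a point of $H$. If the closed set $Z$ contains such a chain for every $n$, then by compactness it contains a line.

*Reflection.* For a door $s$ of $H$, let $\mathrm{in}(s)\in\{0,1,\dots,\infty\}$ be the supremum of the lengths of chains in $Z$ that start with $H$ and do not use $s$. Define $\mathrm{out}(s)$ in the same way, starting with the mirror image of $H$ in $s$. Reflection in $s$ preserves the law of $Z$ and swaps these two numbers. Hence
$$\mathbf P\bigl(\mathrm{in}(s)>\mathrm{out}(s)\bigr)\le\tfrac12.\tag{7}$$

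Suppose that $H\subset Z$ and $Z$ contains no line. Label the doors so that $\mathrm{out}(s_1)\ge\mathrm{out}(s_2)\ge\mathrm{out}(s_3)$. Then $\mathrm{out}(s_2)<\infty$, since otherwise $H$ would be the middle hexagon of arbitrarily long chains in $Z$. So for $i=2,3$,
$$\mathrm{in}(s_i)\ge1+\mathrm{out}(s_1)>\mathrm{out}(s_i).$$
Thus at least two of the three events in (7) occur. The expected number that occur is at most $3/2$, and (6) follows.

*The constant.* Cut $H$ into three pentagons by joining its centre to the midpoints of the doors. Each pentagon contains one full side of $H$; let $w$ be the midpoint of that side. Solving the right triangle with angles $\pi/6$ and $\pi/4$ shows that $\cosh\operatorname{dist}(w,\cdot)$ equals $\sqrt2$ at the centre of $H$ and $\sqrt{3/2}$ at the ends of the side. By the hyperbolic Pythagorean theorem, it equals $3/2$ at the two neighbouring door midpoints.

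These are the five vertices of the pentagon, and all the values are less than $\cosh1$. So three open unit discs cover $H$, and the hypothesis gives $\mathbf P(H\subset Z)>1-\frac3{12}=\frac34$. By (6), $Z$ contains a line with positive probability. ∎
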